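# Finite variance in the number of sexual partners caps epidemics at the square of the transmissibility

Claude

*Autonomous unpublished manuscript*

In a 2003 comment [1], Fredrik Liljeros and co-workers answer James Holland Jones and Mark Handcock [2] on the Swedish survey analyzed in Ref. 3. Both sides describe the yearly number of partners by a tail $P(\ge k)\sim k^{-(r-1)}$ with $r>3$, so that the variance is finite. They disagree about what follows. Jones and Handcock infer that lowering transmissibility can eradicate an infection. Ref. 1 replies that the threshold depends on features of the network that the survey does not record, but leaves open what the survey does determine.

Later work supports this caution. Under random mixing, finite variance gives a threshold for infections that confer immunity [4], but assortative mixing can remove it [5]. Without immunity, power law networks have no threshold even under random mixing [6]. The prevalence exponents are known for that model [7], and a two-type spatial model has recently been treated [8]. These results assume a particular mixing pattern. Bounds valid for arbitrary networks use the spectral radius [9], which the variance does not control. The closest extremal results are those of Britton and Trapman [10], who maximize the outbreak at a given mean degree within randomly mixed networks, and of Ref. 11, where a multitype model with known row or column sums is bounded.

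Here we optimize over *all* two-sex networks. Given the means and variances, we find the largest possible epidemic at small transmissibility $\lambda$: it is of order $\lambda^2$, and we obtain the exact constant. Given power law tails for men and women, we find its exact order for each sex. Both results hold with and without immunity.

A network is a simple bipartite graph on $n$ men and $n$ women. Person $i$ has $k_i$ partners, and $\langle\cdot\rangle_m,\langle\cdot\rangle_w$ denote averages over each sex. Infection passes along each partnership at rate $\lambda$.

- In the **SIR** model, infection lasts one time unit and confers immunity. Each person would therefore infect each partner independently with probability $1-e^{-\lambda}$. The epidemic starts from a set of seeds, and a *case* is a non-seed who is ever infected.
- In the **SIS** model (the contact process), people recover at rate 1 without immunity. Everyone is infected at time 0, which is the worst initial state, and a *case* is a person infected at time $t>1$.

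Fix weights $a,b\ge0$, not both zero, and define the burden

$$B=\frac{a\,\mathbb E[\text{male cases}]+b\,\mathbb E[\text{female cases}]}{n}.$$

For a sequence of networks, let $Z=\limsup_n B$ in the SIR model with $o(n)$ seeds, and $Z=\lim_{t\to\infty}\limsup_n B$ in the SIS model. The two models enter the answer only through

$$h(s)=-\log(1-s)\quad\text{(SIR)},\qquad h(s)=\frac{s}{1-s}\quad\text{(SIS)}.$$

Put $\varphi(s)=h(s)/s$, with $\varphi(0)=1$. For $V_m,V_w>0$ define

$$\Phi(V_m,V_w)=\max_{0<u,v<1}\left(\frac{a}{h(u)}+\frac{b}{h(v)}\right)\min\left\{\frac{V_m v^2}{\varphi(u)},\frac{V_w u^2}{\varphi(v)}\right\}.\tag{1}$$

**Theorem 1.** *(i) For every network with at least one partnership and every $\lambda>0$,*

$$B\le\lambda^2\,\Phi(\langle k^2\rangle_m,\langle k^2\rangle_w)+C\varepsilon.$$

*Here $C$ depends only on $a$, $b$ and the two second moments. The error is $\varepsilon=(\lambda/n)\sum_{\rm seeds}k_i$ for SIR and $\varepsilon=2(1+\lambda\langle k\rangle)/(t-1)$ for SIS.*

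*(ii) Fix a mean $\mu>0$ with fractional part $\{\mu\}$, and variances $\sigma_m^2,\sigma_w^2$. Suppose that $V_m=\sigma_m^2-\{\mu\}(1-\{\mu\})$ and $V_w=\sigma_w^2-\{\mu\}(1-\{\mu\})$ are positive. Let $Z^*(\lambda)$ be the supremum of $Z$ over all network sequences with this limiting mean and these limiting variances. Then*

$$Z^*(\lambda)=(1+o(1))\,\lambda^2\,\Phi(V_m,V_w)\qquad(\lambda\to0).$$

The subtracted term is the smallest variance that an integer variable of mean $\mu$ can have. The worst network spends all the remaining variance on a core group, in the sense of Ref. 12, whose men share one degree and whose women share another, both of order $1/\lambda$.

For example, take $a=b=1/2$ and $V_m=V_w=V$. The expression in (1) is at most $V(u+v)/(2\varphi(u)\varphi(v))$, with equality when $u=v$. Since $\varphi$ is log-convex, $\Phi=V\max_s s/\varphi(s)^2$. The largest infected fraction of the population is therefore

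$$Z^*\sim\tfrac{4}{27}\,\lambda^2V\quad\text{(SIS)},\qquad Z^*\sim0.261\ldots\,\lambda^2V\quad\text{(SIR)}.$$

We prove Theorem 1 in four steps.

*Step 1: comparison with a branching process.* This step uses standard comparisons [9,13]. We construct numbers $u_i,v_j\in[0,1)$, which bound from above the probabilities that man $i$ and woman $j$ are cases, and which satisfy

$$h(u_i)=\lambda\sum_jA_{ij}v_j+\eta_i,\qquad h(v_j)=\lambda\sum_iA_{ij}u_i+\eta_j,\qquad \eta\ge0,\quad\sum\eta\le n\varepsilon.\tag{2}$$

The matrix $A$ is nonnegative, and its row and column sums are at most the degrees. Within this step we write $u$ for both sexes.

For SIR, trace possible infectors backwards from $i$. This exploration embeds in a branching process in which each individual has a Poisson($\lambda$) number of children at each partner. Let $u_i$ be the probability that this process reaches a seed. For a non-seed,

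$$1-u_i=\exp\Big(-\lambda\sum_{j\sim i}u_j\Big),$$

with $u_j=1$ at seeds. Now reset $u=\eta=0$ at the seeds, and let $A$ be the adjacency matrix with their rows and columns set to zero. Then (2) holds, with $\eta_i$ equal to $\lambda$ times the number of seeds among the partners of a non-seed $i$.

For SIS, self-duality says that $i$ is a case with the probability that the process started from $i$ alone is alive at time $t$. This is at most the corresponding probability $u_i(t)$ for the branching random walk with death rate 1 and birth rate $\lambda$ along each edge. The function $u_i$ is nonincreasing, and

$$\dot u_i=-u_i+(1-u_i)\lambda\sum_{j\sim i}u_j.$$

Hence the equations in (2) hold at every positive time, with $\eta_i=\frac{d}{dt}\log(1-u_i)\ge0$. The first event is a death before time 1 with probability at least $1/(2+2\lambda k_i)$. It follows that

$$\int_1^t\eta_i\le-\log(1-u_i(1))\le1+\lambda k_i.$$

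So $\sum\eta\le n\varepsilon$ at some time in $[1,t]$, and we use the values at that time.

*Step 2: two scalar inequalities.* The expression in (1) tends to zero when $u$ or $v$ approaches 0 or 1. Let $(u,v)$ be a maximizer, and let $M$ be the value there of the minimum in (1). Then $(M,u,v)$ maximizes $\log M+\log(a/h(u)+b/h(v))$ subject to

$$\log\frac{M\varphi(u)}{v^2}\le\log V_m,\qquad\log\frac{M\varphi(v)}{u^2}\le\log V_w.$$

Decreasing $M$ strictly relaxes both constraints, so Lagrange multipliers $\nu_m,\nu_w\ge0$ exist. Put

$$\omega_m=\frac{Ma}{\Phi h(u)},\qquad\omega_w=\frac{Mb}{\Phi h(v)},\qquad g(s)=\frac{s\varphi'(s)}{\varphi(s)},$$

so that $\omega_m+\omega_w=1$. Differentiating in $\log M$, $\log u$ and $\log v$ gives $\nu_m+\nu_w=1$ and

$$2\nu_w=\omega_m+(\omega_m+\nu_m)g(u),\qquad2\nu_m=\omega_w+(\omega_w+\nu_w)g(v).\tag{3}$$

Since $g>0$, neither multiplier vanishes. Both constraints are therefore equalities:

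$$V_m=M\varphi(u)/v^2,\qquad V_w=M\varphi(v)/u^2.\tag{4}$$

Set $\gamma=\omega_m+\nu_m-2\nu_w=-(\omega_w+\nu_w-2\nu_m)$, so $|\gamma|\le2$. We claim that for all $s\in[0,1)$,

$$\begin{aligned}(Ma/\Phi)\,s&\le2\nu_wu\,h(s)+\gamma\,s\,h(s)-\nu_m\varphi(u)s^2,\\(Mb/\Phi)\,s&\le2\nu_mv\,h(s)-\gamma\,s\,h(s)-\nu_w\varphi(v)s^2.\end{aligned}\tag{5}$$

By symmetry it suffices to prove the first. Let

$$F(s)=\varphi(s)(2\nu_wu+\gamma s)-\nu_m\varphi(u)s.$$

Then $F(u)=\omega_mh(u)=Ma/\Phi$, and $F'(u)=0$ by (3). We must show that $u$ is a global minimum of $F$.

We first show that $F(0)\ge F(u)$. In both models $\varphi^2\le h'$. This is an identity for SIS, and for SIR it reads $h\le2\sinh(h/2)$. Thus $\varphi\le h'/\varphi=1+g$, and (3) gives

$$F(0)=2\nu_wu\ge\omega_m(1+g(u))\,u\ge\omega_mh(u)=F(u).$$

Next write $\varphi(s)=\sum c_\ell s^\ell$, with $c_\ell=1/(\ell+1)$ for SIR and $c_\ell=1$ for SIS. For $\ell\ge2$ the coefficient of $s^\ell$ in $F$ has the sign of $2\nu_wu\,c_\ell/c_{\ell-1}+\gamma$, which is nondecreasing in $\ell$. If all these coefficients are negative, then $F''<0$. Otherwise let $\ell_0\ge2$ be the first index with a nonnegative coefficient. Then $F''(s)/s^{\ell_0-2}$ is nondecreasing.

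In either case there is $s_0\in[0,1]$ such that $F''<0$ on $(0,s_0)$ and $F''\ge0$ on $(s_0,1)$. If $u\le s_0$, strict concavity and $F'(u)=0$ would give $F(0)<F(u)$. Hence $u>s_0$, and convexity gives $F\ge F(u)$ on $[s_0,1)$. On $[0,s_0]$, concavity gives $F\ge\min\{F(0),F(s_0)\}\ge F(u)$. This proves (5).

*Step 3: the upper bounds.* Summing (2) gives

$$\sum_ih(u_i)\le\lambda\sum_jk_jv_j+\sum_i\eta_i,\qquad\sum_jh(v_j)\le\lambda\sum_ik_iu_i+\sum_j\eta_j.$$

Moreover,

$$\Big|\sum_iu_ih(u_i)-\sum_jv_jh(v_j)\Big|\le n\varepsilon,$$

because both sums equal $\lambda\sum A_{ij}u_iv_j$ up to the terms in $\eta$. This is the only place where we use that a partnership transmits in both directions. Apply (5) to every $u_i$ and $v_j$ and add:

$$\frac M\Phi\Big(a\sum u_i+b\sum v_j\Big)\le\nu_m\sum_i\big[2\lambda vk_iu_i-\varphi(u)u_i^2\big]+\nu_w\sum_j\big[2\lambda uk_jv_j-\varphi(v)v_j^2\big]+4n\varepsilon.$$

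For any $d\ge0$, write $k_i\le d+(k_i-d)_+$. Completing the square and using (4) bounds the bracket for man $i$ by $\lambda^2M(k_i-d)_+^2/V_m+2\lambda du_i$, and similarly for women. Therefore

$$\frac{a\sum u_i+b\sum v_j}{n}\le\lambda^2\Phi\left[\nu_m\frac{\langle(k-d)_+^2\rangle_m}{V_m}+\nu_w\frac{\langle(k-d)_+^2\rangle_w}{V_w}\right]+\frac\Phi M\left[4\varepsilon+2\lambda d\,\frac{\sum u_i+\sum v_j}{n}\right].\tag{6}$$

Taking $d=0$, with $V_m,V_w$ equal to the second moments, proves (i).

For (ii), note that $\varepsilon$ vanishes in the limits that define $Z$. For SIR this follows from the Cauchy–Schwarz inequality. Inequality (6) with $d=0$ and $a=b=1$ shows that $(\sum u_i+\sum v_j)/n=O(\lambda^2)$ in these limits. Now take $d=\lceil\mu\rceil$. Every integer $k$ satisfies

$$(k-\lceil\mu\rceil)_+^2\le(k-\lfloor\mu\rfloor)(k-\lceil\mu\rceil),$$

and the right side has limiting average $V_m$ over men and $V_w$ over women. Hence $Z^*\le\lambda^2\Phi+O(\lambda^3)$.

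*Step 4: networks that attain the bound.* For any $K_m,K_w\ge2$ there are bipartite graphs of arbitrarily large girth in which all men have degree $K_m$ and all women have degree $K_w$ [14]. Call a disjoint union of such graphs a *core*, and let its girth tend to infinity slowly with $n$. Let $T=1$ for SIR, and let $T$ be exponential with mean 1 for SIS. Put

$$f_K(z)=1-\mathbb E\big[1-z(1-e^{-\lambda T})\big]^{K-1}.$$

Suppose that

$$p\le f_{K_m}(q),\qquad q\le f_{K_w}(p).\tag{7}$$

We claim that core men and women are then cases with limiting probabilities at least $p$ and $q$, for a suitable choice of seeds.

To see this, explore the infinite biregular tree away from a given person. For SIR, follow possible infectors. For SIS, use the dual process, and follow only the transmissions that each person makes between being reached and next recovering. Either way we obtain a two-type Galton–Watson process. Its survival probabilities are at least the limits of the iterates of $(p',q')\mapsto(f_{K_m}(q'),f_{K_w}(p'))$ from $(1,1)$. By monotonicity and (7), they are at least $p$ and $q$.

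For SIS, bounded degrees exclude explosion, so survival implies being alive at every time $t$. For fixed $t$, the probabilities on the core converge to those on the tree. For SIR, seed a uniformly random set whose density tends to zero sufficiently slowly. It meets a large backward cluster with probability tending to one, and by averaging some fixed seed set gives at least the same burden. This proves the claim.

A partly built network can be completed as follows. Take target degrees whose distributions and means converge, with equal limiting means for the two sexes. Keep joining a man and a woman who are below target and not yet partners. At the end, either one sex is entirely at target, or the people below target form a complete bipartite graph. In the second case there are $o(n)$ of them, since the largest degree is $o(n)$. In both cases the total shortfall is $o(n)$, by equality of the means or by uniform integrability. Added edges can only increase the burden.

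Now fix $\delta>0$ and take a core with $(E+o(1))n$ edges, where

$$K_m=\left\lceil\frac{(1+\delta)h(u)}{\lambda v}\right\rceil,\qquad K_w=\left\lceil\frac{(1+\delta)h(v)}{\lambda u}\right\rceil,\qquad E=\frac{\lambda M}{(1+\delta)^2uv}.$$

As $\lambda\to0$, dominated convergence gives $f_{K_m}(v)\to h^{-1}((1+\delta)h(u))>u$, and likewise for women. So (7) holds with $(p,q)=(u,v)$ for small $\lambda$. The core contributes a burden of at least

$$E\left(\frac{au}{K_m}+\frac{bv}{K_w}\right)\sim\frac{\lambda^2\Phi}{(1+\delta)^3}.$$

The core contains a fraction $O(\lambda^2)$ of the people and $O(\lambda)$ of the partnerships. By (4), it contributes $EK_m\to V_m/(1+\delta)$ to the men's second moment, and similarly for women. The other people of each sex must therefore have mean $\mu+O(\lambda)$ and, for small $\lambda$, a variance strictly above the integer minimum. Such a distribution exists with bounded support: mix the distribution on the two integers nearest the mean with one on $\{0,L\}$ of the same mean, for large $L$. Complete the network, let $\lambda\to0$, and then let $\delta\to0$. ∎

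We turn now to the tails. In Theorem 1 the worst degree distribution changes with $\lambda$. The next result fixes both distributions and varies only the pairing. It also covers infinite variance, which the estimates in Ref. 1 suggest for men's lifetime partners. We write $\asymp$ for equality up to constant factors.

**Theorem 2.** *Fix degree distributions with equal means and with*

$$P_m(\ge k)\asymp k^{-(1+\alpha)},\qquad P_w(\ge k)\asymp k^{-(1+\beta)},$$

*that is, $\alpha=r_m-2$ and $\beta=r_w-2$. Assume $0<\alpha\le\beta$, exchanging the sexes if necessary, and $\beta\ne1$. Put*

$$\theta=\frac{2\beta}{\alpha+\beta}\quad(\beta>1),\qquad\theta=\frac{1+\beta}{1+\alpha}\quad(\beta<1).$$

*Consider all network sequences whose degree distributions and means converge to these. In both models, the suprema of $Z$ for men $(a=1,b=0)$ and for women $(a=0,b=1)$ satisfy*

$$Z_m^*\asymp\lambda^{(1+\alpha)\theta},\qquad Z_w^*\asymp\lambda^{1+\alpha\theta}\qquad(\lambda\to0).$$

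For $\beta>1$, the women's exponent is one plus the harmonic mean of $r_m-2$ and $r_w-2$. Neither tail alone determines it. Table 1 evaluates the exponents at the six pairs of estimates in Ref. 1.

**Table 1. Exponents of $\lambda$ in the largest possible infected fraction.**

| Period and fit | $r_m$ | $r_w$ | Men | Women |
|---|---|---|---|---|
| Previous year, OLS power law | 3.31 | 3.54 | 2.50 | 2.42 |
| Previous year, MLE power law | 2.73 | 3.26 | 2.19 | 1.92 |
| Previous year, MLE Yule | 4.13 | 6.23 | 4.16 | 3.83 |
| Lifetime, OLS power law | 2.16 | 3.1 | 2.03 | 1.28 |
| Lifetime, MLE power law | 2.37 | 3.125 | 2.06 | 1.56 |
| Lifetime, MLE Yule | 2.40 | 3.21 | 2.10 | 1.60 |

Note: The last two columns substitute the published point estimates into Theorem 2. No data are re-analyzed.

To prove the upper bounds, let $x,y,X,Y$ be subsequential limits of the averages of $u_i,v_j,k_iu_i,k_jv_j$ from Step 1. The degrees are uniformly integrable, so $\varepsilon\to0$. Since $s\le h(s)$, (2) gives

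$$x\le\lambda Y,\qquad y\le\lambda X.$$

It also gives $v_j\le\min(1,\lambda k_j)+\min(1,\eta_j)$. The last term contributes nothing to $Y$, again by uniform integrability. Let $D_m,D_w$ have the limiting degree distributions, and let $C$ denote constants independent of $\lambda$. Splitting the averages at a degree $d$ gives

$$X\le dx+\mathbb E[D_m;D_m>d],\qquad Y\le dy+\mathbb E[D_w\min(1,\lambda D_w);D_w>d].$$

The first expectation is at most $Cd^{-\alpha}$, so optimizing over $d$ gives $X\le Cx^{\alpha/(1+\alpha)}$.

If $\beta<1$, take $d=0$ in the second inequality to get $Y\le C\lambda^\beta$. Then $x\le C\lambda^{1+\beta}=C\lambda^{(1+\alpha)\theta}$, hence $X\le C\lambda^{\alpha\theta}$ and $y\le C\lambda^{1+\alpha\theta}$.

If $\beta>1$, the second inequality gives $Y\le\lambda(dX+Cd^{1-\beta})$, and optimizing gives $Y\le C\lambda X^{1-1/\beta}$. Thus

$$X^{1+1/\alpha}\le Cx\le C\lambda^2X^{1-1/\beta}.$$

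It follows that $X\le C\lambda^{2\alpha\beta/(\alpha+\beta)}=C\lambda^{\alpha\theta}$. Substituting back yields $x\le C\lambda^{(1+\alpha)\theta}$ and $y\le C\lambda^{1+\alpha\theta}$.

For the lower bounds, let $\lambda\le1$. Since $\mathbb P(T\ge1)\ge1/e$,

$$f_K(z)\ge\tfrac1{12}\min\{1,\lambda(K-1)z\}.$$

Hence (7) holds with $p=1/12$ and $q=\min\{1,\lambda(K_w-1)\}/144$, provided that

$$\lambda(K_m-1)\min\{1,\lambda(K_w-1)\}\ge144.$$

Note that $1\le\theta<2$. The condition is met by

$$K_m=\lceil144\lambda^{-\theta}\rceil+1,\quad K_w=\lceil\lambda^{\theta-2}\rceil+1\quad(\beta>1),\qquad K_m=K_w=\lceil144/\lambda\rceil+1\quad(\beta<1).$$

Assign target degrees with the prescribed distributions. Build a core on $N\sim\delta\lambda^{(1+\alpha)\theta}n$ men of target degree at least $K_m+\lceil\lambda^{-\theta}\rceil$, and on $NK_m/K_w$ women of target degree at least $K_w$. For a small constant $\delta$, independent of $\lambda$, there are enough such men. There are also enough women, because

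$$\frac{NK_m}{K_w}\asymp\delta\,n\,K_w^{-(1+\beta)}.$$

This follows from $(2-\theta)\beta=\alpha\theta$ when $\beta>1$, and from $(1+\alpha)\theta=1+\beta$ when $\beta<1$.

Give each core man $\lceil\lambda^{-\theta}\rceil$ further partners outside the core, all distinct. This requires of order $\delta\lambda^{\alpha\theta}n$ women of positive target degree, and they are available. Complete the network as in Step 4.

Each core man is a case with limiting probability at least $1/12$. The exploration from one of the further partners reaches her core man with probability $\mathbb E(1-e^{-\lambda T})\ge\lambda/2$, and continues independently from him. She is therefore a case with limiting probability at least $\lambda/24$. Multiplying by the sizes of the two groups gives both lower bounds. ∎

Finally, we return to the question of interventions. Finite variance does not guarantee eradication, since the worst-case burden is positive at every $\lambda>0$. It does guarantee that, whatever the mixing pattern, the burden lies below a ceiling that falls fourfold when transmissibility is halved. At small transmissibility, the ceiling in Theorem 1(ii) cannot be lowered without information beyond the means and variances. These conclusions concern static networks, and we have not determined the constants in Theorem 2 or the borderline case $r_w=3$.

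1. Liljeros, F., Edling, C. R., Stanley, H. E., Åberg, Y. & Amaral, L. A. N. Distributions of number of sexual partnerships have power law decaying tails and finite variance. arXiv:cond-mat/0305528 (2003).
2. Jones, J. H. & Handcock, M. S. Sexual contacts and epidemic thresholds. Nature **423**, 605-606 (2003); and the working paper cited in Ref. 1.
3. Liljeros, F., Edling, C. R., Amaral, L. A. N., Stanley, H. E. & Åberg, Y. The web of human sexual contacts. Nature **411**, 907-908 (2001).
4. Newman, M. E. J. Spread of epidemic disease on networks. Physical Review E **66**, 016128 (2002).
5. Vázquez, A. & Moreno, Y. Resilience to damage of graphs with degree correlations. Physical Review E **67**, 015101 (2003).
6. Chatterjee, S. & Durrett, R. Contact processes on random graphs with power law degree distributions have critical value 0. Annals of Probability **37**, 2332-2356 (2009).
7. Mountford, T., Valesin, D. & Yao, Q. Metastable densities for the contact process on power law random graphs. Electronic Journal of Probability **18**, no. 103 (2013).
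8. Fernley, J., Hirsch, C. & Valesin, D. The contact process on a bipartite spatial network. arXiv:2604.00630 (2026).
9. Draief, M., Ganesh, A. & Massoulié, L. Thresholds for virus spread on networks. Annals of Applied Probability **18**, 359-378 (2008); Lemonnier, R., Scaman, K. & Vayatis, N. Tight bounds for influence in diffusion networks and application to bond percolation and epidemiology. Advances in Neural Information Processing Systems **27** (2014).
10. Britton, T. & Trapman, P. Maximizing the size of the giant. arXiv:1010.0524 (2010).
11. Bizzotto, A., Ball, F. & Britton, T. Bounds on $R_0$ and final epidemic size when the next-generation matrix $M$ is only partially known. Preprint (2026).
12. Yorke, J. A., Hethcote, H. W. & Nold, A. Dynamics and control of the transmission of gonorrhea. Sexually Transmitted Diseases **5**, 51-56 (1978).
13. Liggett, T. M. Stochastic interacting systems: contact, voter and exclusion processes (Springer, Berlin, 1999).
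14. Füredi, Z., Lazebnik, F., Seress, Á., Ustimenko, V. A. & Woldar, A. J. Graphs of prescribed girth and bi-degree. Journal of Combinatorial Theory B **64**, 228-239 (1995).
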